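\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[A Short Proof of Localization with a Bounded Background]{A Short Proof of Localization for One-Dimensional Continuum Anderson Models with a Bounded Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik and Stolz proved exponential dynamical localization, in every bounded energy region, for one-dimensional continuum Anderson models with a background potential that need not be periodic. We give a short, self-contained proof of their theorem. An average over one boundary condition bounds the correlators in terms of products of independent unitary operators on the circle, and a variance inequality shows that the mean of each factor is a strict contraction. The proof applies to every bounded background.
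\end{abstract}

\maketitle

\section{Introduction}

The method of Kunz and Souillard \cite{ks} proves dynamical localization for discrete one-dimensional random Schr\"odinger operators without any use of ergodicity, and it therefore tolerates a deterministic background potential \cite{dks}. Damanik and Stolz \cite{ds} carried it over to Anderson models in the continuum, at the price of a considerably longer argument. The purpose of this paper is to give a simpler proof of their theorem.

The operators in question act in $L^2(\R)$ and have the form
\begin{equation}\label{e.model}
H_\omega = -\frac{d^2}{dt^2} + W_0(t) + V_\omega(t), \qquad V_\omega(t) = \sum_{n \in \Z} \omega_n f(t-n).
\end{equation}
We work under three assumptions.

(i) The $\omega_n$ are independent real random variables with a common density $r$, which is bounded and vanishes outside some interval $[-M,M]$.

(ii) The function $f \in L^\infty(\R)$ is non-negative, vanishes outside $[-1,0]$, and has $\int f > 0$.

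(iii) The background $W_0 \in L^\infty(\R)$ is real-valued.

For $x \in \Z$, denote the indicator function of $[x-1,x]$ by $\chi_x$. The quantity to be estimated is
$$
\rho(x,y;E_{max}) := \E \Big( \sup_g \| \chi_x g(H_\omega) \chi_y \| \Big),
$$
where $g$ runs through the Borel functions $\R \to \C$ with $|g| \le 1$ and $\supp g \subset [-E_{max},E_{max}]$.

\begin{theorem}\label{main}
Assume {\rm (i)--(iii)} and let $E_{max} > 0$. Then there are $C < \infty$ and $\eta > 0$ with
\begin{equation}\label{e.dynloc}
\rho(x,y;E_{max}) \le C e^{-\eta |x-y|} \quad \text{for all } x,y \in \Z.
\end{equation}
\end{theorem}

The supremum includes the functions $e^{-isE}\chi_{[-E_{max},E_{max}]}(E)$, $s \in \R$, so \eqref{e.dynloc} controls the time evolution uniformly in time. For the standard passage from such a bound to almost sure pure point spectrum with exponentially decaying eigenfunctions, see \cite{aenss}.

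Theorem~\ref{main} contains \cite[Theorem~1]{ds}. There it is assumed in addition that $r$ is continuous, that $f$ is bounded below on some interval, that $\{f>0\}$ is an interval up to a null set, and that the restrictions of the integer translates of $W_0$ to $[-1,0]$ form a relatively compact subset of $L^\infty(-1,0)$. The shorter proof has no use for these conditions. As in \cite{ds}, the rate $\eta$ comes from a compactness argument and is not explicit.

We know of no earlier proof of \eqref{e.dynloc} for non-periodic $W_0$ besides the one in \cite{ds}. For periodic $W_0$, Hamza, Sims and Stolz \cite{hss} obtained it from Furstenberg's theorem and the fractional moment theory of \cite{aenss}, and their approach was adapted to decaying randomness in \cite{bmt}. On the lattice, Gorodetski and Kleptsyn \cite{gk} proved localization for bounded backgrounds, even with singular distributions, by means of a non-stationary Furstenberg theorem. None of these results is used below. We need only textbook facts about ordinary differential equations and self-adjoint operators.

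The proof in \cite{ds} has two parts, and we replace both. The first trades all coupling constants in a box for Pr\"ufer phases and an eigenvalue. This requires a covering of the circle on which the substitution is injective, a large Jacobian determinant, and three families of integral operators. We instead make a substitution in one variable, from a boundary condition to the energy. The second part shows that one of the integral operators has norm less than one. It goes through compactness of the operator, analyticity of an extremal function, the growth of the Pr\"ufer amplitude at large coupling, and continuity of the norm in the background. We write this operator as a mean of unitaries and bound the gap in its norm from below by the variance of one scalar function of the coupling constant. It then remains to see that this function is not constant.

Several of the ideas are borrowed. Averaging over boundary conditions is classical; see \cite{c} for the form used here and \cite{gm} for its history. For discrete models it was combined with operators on projective space by Lacroix; see \cite{l} and \cite[Part~B]{bl}. Estimating random matrix products through the norm of an averaged unitary representation, with the help of compactness of the probability measures on projective space, goes back to Furstenberg \cite{f}. It was applied to the Anderson model in \cite{svw} and to non-stationary products in \cite{g}. Lemma~\ref{l.variance} verifies for our model the hypothesis, used in \cite{gk}, that no measure on the projective line has a deterministic image. Analytic continuation to large coupling is taken from \cite{ds}, although we follow the phase, which is monotone, in place of the amplitude. The substitution in Lemma~\ref{l.density} appears in \cite{hss}.

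Section~\ref{s.reduction} derives Theorem~\ref{main} from two estimates on a single unit cell, which are proved in Sections~\ref{s.density} and~\ref{s.contraction}. Appendix~\ref{s.appA} treats the large coupling limit, and Appendix~\ref{s.appB} contains the standard facts about Pr\"ufer variables that we use, with proofs.

\section{Reduction to Bounds on a Single Cell}\label{s.reduction}

Fix $E_{max}$ and set $J := (-E_{max}-1,E_{max}+1)$. We consider only $\omega \in [-M,M]^\Z$. The letter $C$ stands for finite constants that depend only on $E_{max}$, $\|W_0\|_\infty$, $f$ and $r$.

We may assume that
\begin{equation}\label{e.edge}
\int_{-\varepsilon}^0 f > 0 \quad \text{for every } \varepsilon > 0.
\end{equation}
Indeed, a translation of the real line by less than one moves the right end of the essential support of $f$ to $0$ and preserves (i)--(iii). Each of the old unit cells is covered by two of the new ones, so this affects only the constant $C$ in \eqref{e.dynloc}.

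\subsection{Correlators with a Random Boundary Condition}

For a positive integer $L$ and $\beta \in [0,\pi)$, let $H_\omega^{L,\beta}$ be the operator \eqref{e.model} on $[-L,L]$ with the boundary conditions
$$
v(-L) = 0, \qquad v(L)\cos\beta = v'(L)\sin\beta.
$$
It has simple eigenvalues $E_k$ and an orthonormal basis of eigenfunctions $v_k$. Put
$$
Q_L(x,y) := \sum_{E_k \in J} \|\chi_x v_k\|\,\|\chi_y v_k\|, \qquad
\rho_L(x,y) := \E\Big( \frac1\pi \int_0^\pi Q_L(x,y)\,d\beta \Big).
$$
The passage to infinite volume is the usual one; compare \cite{aenss}.

\begin{lemma}\label{l.limit}
For all $x,y \in \Z$, $\rho(x,y;E_{max}) \le \liminf_{L\to\infty} \rho_L(x,y)$.
\end{lemma}

\begin{proof}
Fix $\omega$ and $\beta$, and let $H_L := H_\omega^{L,\beta} \oplus 0$ in $L^2(\R)$. If $z \notin \R$ and $\phi \in (H_\omega - z)C_c^\infty(\R)$, then $(H_L - z)^{-1}\phi = (H_\omega - z)^{-1}\phi$ for large $L$. These $\phi$ are dense because $C_c^\infty(\R)$ is a core for $H_\omega$. Hence $H_L \to H_\omega$ in the strong resolvent sense, and so $g(H_L) \to g(H_\omega)$ strongly for bounded continuous $g$ \cite[Theorem~VIII.20]{rs}. Expanding in eigenfunctions, we get
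$$
|\langle \chi_x\phi, g(H_\omega)\chi_y\psi\rangle| \le \liminf_{L\to\infty} Q_L(x,y)
$$
for all unit vectors $\phi,\psi$ and all $g \in C_c(J)$ with $|g| \le 1$. The supremum of the left side over these $g$ is the total variation on $J$ of the spectral measure associated with $\chi_x\phi$ and $\chi_y\psi$. The inequality therefore holds for all Borel functions $g$ with $|g| \le 1$ that vanish outside $J$. Now take the supremum over $\phi,\psi,g$, average over $\omega$ and $\beta$, and apply Fatou's lemma.
\end{proof}

It will thus be enough to prove the following bound.

\begin{prop}\label{p.finite}
There is $\gamma \in (0,1)$ such that $\rho_L(x,y) \le C\gamma^{y-x}$ for all integers $-L < x < y \le L$.
\end{prop}

\subsection{From the Boundary Condition to the Energy}

For $E \in J$, let $u$ solve $u'' = (W_0 + V_\omega - E)u$ with $u(-L) = 0$ and $u'(-L) = 1$. Write $u = R\sin\varphi$ and $u' = R\cos\varphi$, with $R>0$, $\varphi$ continuous and $\varphi(-L) = 0$. At integer points we abbreviate $R_n := R(n)$ and $\theta_n := \varphi(n)$. Norms of $u$ are taken in $L^2(-L,L)$.

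\begin{lemma}\label{l.average}
For every $\omega$,
$$
\int_0^\pi Q_L(x,y)\,d\beta = \int_J \frac{\|\chi_x u\|\,\|\chi_y u\|}{R_L^2}\,dE.
$$
\end{lemma}

\begin{proof}
An energy $E$ is an eigenvalue of $H_\omega^{L,\beta}$ exactly when $\theta_L(E) \in \beta + \pi\Z$, and then $u/\|u\|$ is a normalized eigenfunction. By Lemma~\ref{l.derivatives}, $d\theta_L/dE = \|u\|^2/R_L^2 > 0$. The substitution $E \mapsto \theta_L(E)$ therefore gives
$$
\int_0^\pi \sum_{E_k \in J} h(E_k)\,d\beta = \int_J h(E)\,\frac{\|u\|^2}{R_L^2}\,dE
$$
for measurable $h \ge 0$. Choose $h(E) = \|\chi_x u\|\,\|\chi_y u\|/\|u\|^2$.
\end{proof}

\subsection{The Unitary Operators}

Let $\B$ be the set of real $q \in L^\infty(-1,0)$ with $\|q\|_\infty \le \|W_0\|_\infty + E_{max} + 1$. We give $\B$ the weak-$*$ topology, in which it is compact and metrizable. For $q \in \B$ and $\lambda,\theta \in \R$, consider the problem
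\begin{equation}\label{e.cell}
w'' = (q + \lambda f)w, \qquad w(-1) = \sin\theta, \quad w'(-1) = \cos\theta.
\end{equation}
Let $\tau_{q,\lambda}(\theta)$ and $A_{q,\lambda}(\theta)$ be the Pr\"ufer phase and amplitude of $w$ at $0$, where the phase starts from $\theta$ at $-1$.

Adding $\pi$ to $\theta$ changes the sign of $w$. It thus adds $\pi$ to $\tau_{q,\lambda}$ and leaves $A_{q,\lambda}$ unchanged. Moreover, $\partial_\theta\tau_{q,\lambda} = A_{q,\lambda}^{-2}$ by Lemma~\ref{l.derivatives}. Hence $\tau_{q,\lambda}$ is a diffeomorphism of $\T := \R/\pi\Z$, and
$$
(U_{q,\lambda}F)(\theta) := \frac{F(\tau_{q,\lambda}(\theta))}{A_{q,\lambda}(\theta)}
$$
defines a unitary operator in $L^2(\T,d\theta)$, strongly continuous in $\lambda$. We denote its mean by
$$
P_q := \int U_{q,\lambda}\,r(\lambda)\,d\lambda.
$$
This is the operator $T_1$ of \cite{ds}, restricted to $\pi$-periodic functions.

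For $E \in J$, let $q_n \in \B$ be the restriction of $W_0(\cdot + n) - E$ to $(-1,0)$, and let $U_n := U_{q_n,\omega_n}$. Solving the equation for $u$ across $[n-1,n]$ gives
$$
\theta_n = \tau_{q_n,\omega_n}(\theta_{n-1}), \qquad R_n = A_{q_n,\omega_n}(\theta_{n-1})\,R_{n-1}.
$$
Thus $(U_nF)(\theta_{n-1}) = F(\theta_n)R_{n-1}/R_n$ for continuous $F$. Writing $\one$ for the constant function $1$ on $\T$, we obtain by iteration
\begin{equation}\label{e.ratio}
\frac{R_m}{R_n} = (U_{m+1}\cdots U_n\one)(\theta_m), \qquad -L \le m \le n \le L,
\end{equation}
where an empty product is the identity.

\subsection{Proof of Proposition~\ref{p.finite} and Theorem~\ref{main}}

We use two facts about a single cell. By Lemma~\ref{l.density},
\begin{equation}\label{e.density}
\int F(\tau_{q,\lambda}(\theta))\,r(\lambda)\,d\lambda \le C\int_\T F
\end{equation}
for all $q \in \B$, $\theta \in \T$ and measurable $F \ge 0$ on $\T$. By Proposition~\ref{p.contraction}, there is $\gamma \in (0,1)$ with $\|P_q\| \le \gamma$ for all $q \in \B$.

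Fix $E \in J$. By \eqref{e.apriori}, $R$ changes by at most a factor $C$ within a unit cell. Together with \eqref{e.ratio}, this gives
$$
\frac{\|\chi_x u\|\,\|\chi_y u\|}{R_L^2} \le C\,\frac{R_x}{R_{y-1}}\Big(\frac{R_y}{R_L}\Big)^2 = C\,F(\theta_x)\,G(\theta_y)^2,
$$
where $F$ and $G$ are the positive functions
$$
F := U_{x+1}\cdots U_{y-1}\one, \qquad G := U_{y+1}\cdots U_L\one.
$$
Neither function depends on $\omega_x$ or $\omega_y$, and $\theta_n$ depends only on the $\omega_m$ with $m \le n$.

Integrate first over $\omega_y$, which enters only through $\theta_y = \tau_{q_y,\omega_y}(\theta_{y-1})$. By \eqref{e.density}, this replaces $G(\theta_y)^2$ by at most $C\|G\|^2$, and $\|G\|^2 = \|\one\|^2 = \pi$ by unitarity. Integrate next over $\omega_x$. In the same way, this replaces $F(\theta_x)$ by at most $C\langle\one,F\rangle$. Finally, the factors $U_n$ in $F$ are independent, so
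$$
\E\big(F(\theta_x)G(\theta_y)^2\big) \le C\,\E\langle\one,F\rangle = C\,\langle\one,P_{q_{x+1}}\cdots P_{q_{y-1}}\one\rangle \le C\pi\gamma^{y-x-1}.
$$
This bound is uniform in $E \in J$, and Proposition~\ref{p.finite} follows from Lemma~\ref{l.average}.

Lemma~\ref{l.limit} now yields \eqref{e.dynloc} for $x<y$, with $\eta = -\ln\gamma$. The case $x>y$ follows by taking adjoints, and $\rho(x,x;E_{max}) \le 1$. \qed

\section{An Elementary Bound for the Distribution of the Phase}\label{s.density}

Here we show that one random cell gives the phase a bounded density.

\begin{lemma}\label{l.density}
For all $q \in \B$ and $\lambda,\theta \in \R$, $\partial_\lambda\tau_{q,\lambda}(\theta) < 0$. Moreover, \eqref{e.density} holds.
\end{lemma}

\begin{proof}
With $w$ as in \eqref{e.cell}, Lemma~\ref{l.derivatives} gives
$$
-\partial_\lambda\tau_{q,\lambda}(\theta) = A_{q,\lambda}(\theta)^{-2}\int_{-1}^0 fw^2.
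$$
The right side is positive because the zeros of $w$ are isolated. By Lemma~\ref{l.continuity}, it is continuous on the compact space $\B\times[-M,M]\times\T$, so on this space it lies between two constants $0 < c_1 \le c_2 < \infty$. As $\lambda$ runs through $[-M,M]$, the variable $\alpha = \tau_{q,\lambda}(\theta)$ therefore runs through an interval of length at most $2Mc_2$, with $|d\lambda/d\alpha| \le 1/c_1$. This proves \eqref{e.density} with $C = \|r\|_\infty(1+2Mc_2/\pi)/c_1$.
\end{proof}

\section{The Operators $P_q$ are Uniform Strict Contractions}\label{s.contraction}

The exponential decay comes from the next proposition.

\begin{prop}\label{p.contraction}
There is $\gamma \in (0,1)$ such that $\|P_q\| \le \gamma$ for all $q \in \B$.
\end{prop}

A mean of unit vectors can have norm close to one only if the vectors are typically close to each other. We will tell them apart by a single number. For $q \in \B$ and a probability measure $\nu$ on $\T$, let
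$$
\Phi_{q,\nu}(\lambda) := \Big(\int_\T \sin^2\tau_{q,\lambda}(\theta)\,d\nu(\theta)\Big)^{1/2} \in [0,1].
$$

\begin{lemma}\label{l.variance}
There is $\delta \in (0,1)$ such that $\Var\Phi_{q,\nu}(\omega_0) \ge \delta$ for all $q$ and $\nu$.
\end{lemma}

\begin{proof}
With $w$ as in \eqref{e.cell},
\begin{equation}\label{e.quotient}
\sin^2\tau_{q,\lambda}(\theta) = \frac{w(0)^2}{w(0)^2 + w'(0)^2}.
\end{equation}
The pairs $(q,\nu)$ form a compact metrizable space when both factors carry the weak-$*$ topology. For fixed $\lambda$, \eqref{e.quotient} is continuous on $\B\times\T$ by Lemma~\ref{l.continuity}, hence uniformly continuous. Thus $\Phi_{q,\nu}(\lambda)$ is continuous in $(q,\nu)$, and by bounded convergence so is the variance. It suffices to show that the variance is never zero.

The numerator and denominator in \eqref{e.quotient} are quadratic forms in $(\sin\theta,\cos\theta)$ whose coefficients are entire functions of $\lambda$. The denominator is positive for real $\lambda$. Since $\T$ is compact, there is a complex neighborhood of $\R$ in which it vanishes for no $\theta$. Hence $\Phi_{q,\nu}^2$ is real-analytic on $\R$.

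Suppose the variance is zero. Then $\Phi_{q,\nu}^2$ is constant on a set of positive Lebesgue measure, and therefore on $\R$. By Proposition~\ref{p.large} and bounded convergence, it tends to $0$ as $\lambda \to +\infty$, so it vanishes identically. For $\theta \in \supp\nu$, it follows that $\tau_{q,\lambda}(\theta) \in \pi\Z$ for every $\lambda$. This contradicts $\partial_\lambda\tau_{q,\lambda}(\theta) < 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.contraction}]
Given a unit vector $F \in L^2(\T)$, put
$$
d\nu := |F|^2\,d\theta, \qquad X := U_{q,\omega_0}^*F.
$$
Then $X$ is a random unit vector with mean $P_q^*F$. Let $S$ be multiplication by $|\sin\theta|$. The definition of $U_{q,\lambda}$ shows that $U_{q,\omega_0}SX = |\sin\tau_{q,\omega_0}|\,F$, and hence $\|SX\| = \Phi_{q,\nu}(\omega_0)$. By Lemma~\ref{l.variance}, the triangle inequality and $\|S\| \le 1$,
$$
\delta \le \Var\|SX\| \le \E\big(\|SX\| - \|SP_q^*F\|\big)^2 \le \E\|X - P_q^*F\|^2 = 1 - \|P_q^*F\|^2.
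$$
Thus $\|P_q\| = \|P_q^*\| \le \sqrt{1-\delta}$.
\end{proof}

\appendix

\section{The Pr\"ufer Phase at Large Coupling}\label{s.appA}

A high barrier enforces a Dirichlet condition at its edge, which by \eqref{e.edge} is the point $0$. This is the fact needed in the proof of Lemma~\ref{l.variance}.

\begin{prop}\label{p.large}
For all $q \in \B$ and $\theta \in \R$, $\sin\tau_{q,\lambda}(\theta) \to 0$ as $\lambda \to +\infty$.
\end{prop}

\begin{proof}
We may take $\theta \in [0,\pi)$ and $\lambda > 0$. Let $\varphi_\lambda(t)$, $t \in [-1,0]$, be the phase of the solution of \eqref{e.cell}, so that $\varphi_\lambda(0) = \tau_{q,\lambda}(\theta)$. It is non-negative by \eqref{e.positive} and non-increasing in $\lambda$ by Lemma~\ref{l.derivatives}. Hence it has a pointwise limit $\varphi_\infty(t)$ as $\lambda \to \infty$. With $\kappa := 1 + \|q\|_\infty$, \eqref{e.pruefer} gives
\begin{equation}\label{e.slope}
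\varphi_\lambda' \le \kappa - \lambda f\sin^2\varphi_\lambda \le \kappa.
\end{equation}
Integration over $[-1,0]$ shows that $\lambda\int f\sin^2\varphi_\lambda \le \kappa + \pi$, and so $\int f\sin^2\varphi_\infty = 0$. By \eqref{e.edge}, there are points $t_k \uparrow 0$ with $\sin\varphi_\infty(t_k) = 0$. For every $\lambda$,
$$
\varphi_\infty(0) - \kappa|t_k| \le \varphi_\infty(t_k) \le \varphi_\lambda(t_k),
$$
where the first inequality comes from integrating \eqref{e.slope} over $[t_k,0]$ and passing to the limit. Letting $k \to \infty$ and then $\lambda \to \infty$, we find that $\varphi_\infty(t_k) \to \varphi_\infty(0)$. Therefore $\sin\varphi_\infty(0) = 0$.
\end{proof}

\section{Standard Facts About Pr\"ufer Variables}\label{s.appB}

Let $V \in L^\infty(a,b)$ be real, and let $u$ solve $u'' = Vu$ on $[a,b]$ with $u(a) = \sin\theta$ and $u'(a) = \cos\theta$. The amplitude $R > 0$ and the continuous phase $\varphi$ are determined by $u = R\sin\varphi$, $u' = R\cos\varphi$ and $\varphi(a) = \theta$. Both are absolutely continuous, and differentiation gives, almost everywhere,
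\begin{equation}\label{e.pruefer}
\varphi' = \cos^2\varphi - V\sin^2\varphi, \qquad (\ln R)' = (1+V)\sin\varphi\cos\varphi.
\end{equation}
In particular,
\begin{equation}\label{e.apriori}
|u(s)| \le R(s) \le e^{(1+\|V\|_\infty)|s-t|}R(t) \quad \text{for } s,t \in [a,b].
\end{equation}
At each zero of $u$, the relation $\tan\varphi = u/u'$ shows that $\varphi$ is differentiable with derivative $1$. The phase thus crosses multiples of $\pi$ only upwards, so that
\begin{equation}\label{e.positive}
\theta \ge 0 \quad \text{implies} \quad \varphi \ge 0 \text{ on } [a,b].
\end{equation}

If $V = V_0 + \lambda V_1$ with real $V_0,V_1 \in L^\infty(a,b)$, then Picard iteration converges locally uniformly in $\lambda \in \C$. Hence $u(t)$ and $u'(t)$ are entire in $\lambda$. They are also linear in $(\sin\theta,\cos\theta)$.

\begin{lemma}\label{l.derivatives}
For $V = V_0 + \lambda V_1$ and real $\lambda$,
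$$
\partial_\theta\varphi(t) = \frac{1}{R(t)^2}, \qquad \partial_\lambda\varphi(t) = -\frac{1}{R(t)^2}\int_a^t V_1u^2.
$$
\end{lemma}

\begin{proof}
Let a dot denote either $\partial_\theta$ or $\partial_\lambda$. Then $R^2\dot\varphi = u'\dot u - u\dot u'$, and the differential equation gives $(R^2\dot\varphi)' = -\dot Vu^2$. Integrate from $a$, where $R = 1$ and $\varphi = \theta$.
\end{proof}

\begin{lemma}\label{l.continuity}
If $V_k \to V$ weak-$*$ in $L^\infty(a,b)$ and $\theta_k \to \theta$, then the corresponding solutions $u_k$ converge to $u$ in $C^1[a,b]$.
\end{lemma}

\begin{proof}
The norms $\|V_k\|_\infty$ are bounded, so $u_k$, $u_k'$ and $u_k''$ are uniformly bounded by \eqref{e.apriori}. By the Arzel\`a-Ascoli theorem, the sequence $(u_k)$ is relatively compact in $C^1[a,b]$. Along a convergent subsequence we may pass to the limit in $u_k(a) = \sin\theta_k$ and $u_k'(t) = \cos\theta_k + \int_a^t V_ku_k$. Every limit point thus solves the initial value problem that defines $u$.
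\end{proof}

\begin{thebibliography}{99}

\bibitem{aenss} M.\ Aizenman, A.\ Elgart, S.\ Naboko, J.\ Schenker, G.\ Stolz, Moment analysis for localization in random Schr\"odinger operators, \textit{Invent.\ Math.}\ \textbf{163} (2006), 343--413

\bibitem{bl} P.\ Bougerol, J.\ Lacroix, \textit{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, Boston, 1985

\bibitem{bmt} O.\ Bourget, G.\ R.\ Moreno Flores, A.\ Taarabt, Dynamical localization for the one-dimensional continuum Anderson model in a decaying random potential, arXiv:2001.02197

\bibitem{c} R.\ Carmona, One-dimensional Schr\"odinger operators with random or deterministic potentials: New spectral types, \textit{J.\ Funct.\ Anal.}\ \textbf{51} (1983), 229--258

\bibitem{ds} D.\ Damanik, G.\ Stolz, A continuum version of the Kunz-Souillard approach to localization in one dimension, \textit{J.\ Reine Angew.\ Math.}\ \textbf{660} (2011), 99--130; arXiv:0912.3568

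\bibitem{dks} F.\ Delyon, H.\ Kunz, B.\ Souillard, One-dimensional wave equations in disordered media, \textit{J.\ Phys.\ A} \textbf{16} (1983), 25--42

\bibitem{f} H.\ Furstenberg, Noncommuting random products, \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{108} (1963), 377--428

\bibitem{gm} F.\ Gesztesy, K.\ A.\ Makarov, $SL_2(\R)$, exponential Herglotz representations, and spectral averaging, arXiv:math/0203142

\bibitem{g} I.\ Goldsheid, Exponential growth of products of non-stationary Markov-dependent matrices, arXiv:2008.11050

\bibitem{gk} A.\ Gorodetski, V.\ Kleptsyn, Non-stationary Anderson localization, arXiv:2403.15970

\bibitem{hss} E.\ Hamza, R.\ Sims, G.\ Stolz, A note on fractional moments for the one-dimensional continuum Anderson model, \textit{J.\ Math.\ Anal.\ Appl.}\ \textbf{365} (2010), 435--446; arXiv:0907.4771

\bibitem{ks} H.\ Kunz, B.\ Souillard, Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires, \textit{Commun.\ Math.\ Phys.}\ \textbf{78} (1980), 201--246

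\bibitem{l} J.\ Lacroix, Localisation pour l'op\'erateur de Schr\"odinger al\'eatoire dans un ruban, \textit{Ann.\ Inst.\ H.\ Poincar\'e Phys.\ Th\'eor.}\ \textbf{40} (1984), 97--116

\bibitem{rs} M.\ Reed, B.\ Simon, \textit{Methods of Modern Mathematical Physics, I: Functional Analysis}, revised edition, Academic Press, New York, 1980

\bibitem{svw} C.\ Shubin, R.\ Vakilian, T.\ Wolff, Some harmonic analysis questions suggested by Anderson-Bernoulli models, \textit{Geom.\ Funct.\ Anal.}\ \textbf{8} (1998), 932--964

\end{thebibliography}

\end{document}
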